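\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\bG{\mathbf{G}}
\def\bL{\mathbf{L}}
\def\SL{\mathrm{SL}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\zk}{\mathfrak{k}}

\title{Short proofs of growth relative to parabolic subgroups and of the modular form of Zaremba's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov proved that a subset $A$ of a Chevalley group over $\F_q$ which avoids a parabolic subgroup $P$ grows under left or right multiplication by $P$. We give a proof of two paragraphs, and it yields the sharp inequality $|AP||PA|\ge q|P||A\setminus P|$. We also simplify the proofs of two companion results. The theorem on intersections of $A^n$ with $P$ is obtained for all $q$, without lists of maximal subgroups. The modular form of Zaremba's conjecture is obtained for all moduli, from Selberg's theorem and the pigeonhole principle.
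}

\section{Introduction}

This paper concerns products of subsets of a finite Chevalley group with its parabolic subgroups. By the work of Helfgott \cite{H}, Breuillard--Green--Tao \cite{BGT} and Pyber--Szab\'o \cite{PS}, generating sets of finite simple groups of Lie type of bounded rank grow under tripling. Shkredov \cite{Sh} found a kind of growth which needs no assumption on generation; the case of $\SL_2$ goes back to his paper with Moshchevitin \cite{MS}. His main result is \cite[Theorem 2]{Sh} (we use the numbering of the arXiv version).

\begin{theorem}\label{t:Sh}
Let $G$ be a Chevalley group over $\F_q$, let $P$ be a parabolic subgroup, and let $A\subseteq G\setminus P$. Then $\max\{|AP|,|PA|\}\ge \frac12\sqrt{q|A||P|}$.
\end{theorem}

The proof in \cite{Sh} bounds $|P\cap gPg^{-1}|$ by a double sum over Bruhat cells and then balances two estimates for multiplicative energies. We replace the first step by a look at one root subgroup, and the second by counting rows and columns. The result is stronger.

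\begin{theorem}\label{t:main}
Let $G$ be a Chevalley group over $\F_q$ and let $P$ be a parabolic subgroup. Then every $A\subseteq G$ satisfies
\begin{equation}\label{f:main}
|AP|\,|PA|\ge q\,|P|\,|A\setminus P| \,.
\end{equation}
\end{theorem}

Thus the factor $\frac12$ in Theorem \ref{t:Sh} can be dropped, and then equality can occur. The whole proof consists of Lemma \ref{l:root} and the first paragraph of Section \ref{sec:growth}. The more general estimates of \cite[Theorem 12]{Sh} follow in Corollary \ref{c:general}.

The second question of \cite{Sh} is how soon the powers of a set, not assumed symmetric, must meet $P$. For odd $q$ the following answer is \cite[Theorem 3]{Sh}.

\begin{theorem}\label{t:powers}
Let $G$ be a Chevalley group of rank $r$ over $\F_q$, let $P$ be a parabolic subgroup, and let $P_*$ be a largest proper parabolic subgroup. If $\delta>0$, $A\subseteq G$ and $|A|\ge |P_*|q^{-1+\delta}$, then $A^n\cap P\neq\emptyset$ for some positive integer $n\ll_r\delta^{-1}$.
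\end{theorem}

The original proof combines the product theorem with a type by type inspection of maximal subgroups, based on Aschbacher's theorem and the classification of finite simple groups. We also use the product theorem, in its form for algebraic groups, which incorporates the work of Larsen and Pink \cite{LP}. The inspection is then replaced by one short argument valid for all types (Lemma \ref{l:dim}).

These questions came from continued fractions. Zaremba \cite{Z} conjectured that every integer $q\ge2$ is the denominator of a reduced fraction
\[
\frac aq=[0;b_1,\dots,b_s]\,,\qquad b_s\ge 2\,,
\]
with all $b_j$ bounded by an absolute constant. In the modular form of the problem one asks only for a denominator divisible by a given prime $p$. Such a denominator of size $O(p^{30})$ was found in \cite{MS}, and one of size $O(p^{1+\epsilon})$ in \cite[Theorem 5]{Sh}. We prove the latter result for every modulus.

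\begin{theorem}\label{t:Z}
For every $\epsilon\in(0,1]$ there is $\zk=O(1/\epsilon)$ with the following property. For each integer $m\ge2$ there are coprime integers $0<a<q$ such that $m\mid q$, $q\ll_\epsilon m^{1+\epsilon}$, and all partial quotients of $a/q$ are at most $\zk$.
\end{theorem}

Proofs of Zaremba's conjecture itself have recently been given by Shkredov \cite{Sh26} for primes and by Zhang \cite{Zh} in general, so the interest of Theorem \ref{t:Z} lies in its proof. The papers \cite{Sh26}, \cite{Zh} rely on the Bourgain--Gamburd method, and \cite{Sh} relies on Helfgott's theorem, the Balog--Szemer\'edi--Gowers theorem and Hensley's counting results. We use only Selberg's theorem of 1965 on the full modular group. This is possible because a set which is nearly invariant under a matrix is equally nearly invariant under its inverse. Hence what matters is the \emph{group} generated by the partial quotients $1$ and $2$, and this group contains $\SL_2(\Z)$.

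No statement of \cite{Sh} is assumed below, and the proofs of Theorems \ref{t:main}, \ref{t:powers} and \ref{t:Z} are independent of each other. We do not revisit the remaining results of \cite{Sh}, such as the explicit bounds for $\SL_2$ or the application to general alphabets.

\section{Definitions}

For subsets $A,B$ of a group we write $AB=\{ab: a\in A,\ b\in B\}$, and $A^n$ is the product of $n$ copies of $A$. The subgroup generated by $A$ is $\langle A\rangle$. We also put
\[
A^{\le n}=A\cup A^2\cup\dots\cup A^n .
\]
Subscripts in $\ll$ and $\gg$ list the parameters on which the implied constant depends. Logarithms are to base $2$.

Kemperman's theorem \cite{K} says that if $X,Y$ are finite subsets of a group, $1\in X\cap Y$, and $xy=1$ with $x\in X$, $y\in Y$ forces $x=y=1$, then $|XY|\ge|X|+|Y|-1$. Taking $X=(A\cup\{1\})^j$ and $Y=A\cup\{1\}$ for $j=1,\dots,n-1$, we see that for finite $A$
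\begin{equation}\label{f:Kemperman}
1\notin A^{\le n}\quad\Longrightarrow\quad |A^{\le n}|\ge n|A| \,.
\end{equation}

\section{A fact from representation theory}

This section is needed only for Theorem \ref{t:powers}. The lemma is the quasirandomness argument of Sarnak--Xue \cite{SX} and Gowers \cite{G}; compare \cite[Corollary 7]{Sh}.

\begin{lemma}\label{l:mix}
Let $H$ be a subgroup of a finite group $\Gamma$. Suppose that every non-trivial irreducible representation of $\Gamma$ with a non-zero $H$-fixed vector has dimension at least $d_0$. Let $\emptyset\ne A\subseteq\Gamma$ and put $\theta=(|\Gamma|/(d_0|A|))^{1/2}$. If $\theta^n<|H|/|\Gamma|$, then $A^n\cap H\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $T=|A|^{-1}\sum_{a\in A}a$, an element of the group algebra. Parseval's identity reads $\sum_\rho (\dim\rho)\|\rho(T)\|_{HS}^2=|\Gamma|/|A|$, the sum being over irreducible unitary representations. By Frobenius reciprocity, each irreducible constituent of the space of functions of mean zero on $\Gamma/H$ is non-trivial and has a non-zero $H$-fixed vector. So $T$ has norm at most $\theta$ on this space. Let $f$ be the indicator of the point $H\in\Gamma/H$. Splitting off its mean, we get $\langle T^nf,f\rangle\ge|H|/|\Gamma|-\theta^n>0$. The left side is the proportion of $(a_1,\dots,a_n)$ with entries in $A$ for which $a_1\cdots a_n\in H$.
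\end{proof}

\section{Facts about Chevalley groups}

As in \cite{Sh}, a Chevalley group $G$ is the untwisted group over $\F_q$ attached to an irreducible root system. It is generated by the root subgroups $U_\alpha=\{x_\alpha(t):t\in\F_q\}\cong(\F_q,+)$. Let $H$ be the Cartan subgroup, and let $B$ be the Borel subgroup generated by $H$ and the $U_\alpha$ with $\alpha>0$. Let $W$ be the Weyl group, with reflections $w_\alpha$ and length function $l$. We identify elements of $W$ with representatives in $G$; these normalize $H$. A subgroup is parabolic if it contains a conjugate of $B$. We use the following textbook facts \cite{St}.

\begin{itemize}
\item[(a)] $G=BWB$, and $wU_\alpha w^{-1}=U_{w(\alpha)}$ for $w\in W$.
\item[(b)] If $w\ne1$, there is a simple root $\alpha$ with $l(w_\alpha w)<l(w)$, and then $w^{-1}(\alpha)<0$.
\item[(c)] For $t\neq0$ the element $x_{-\alpha}(-t^{-1})\,x_\alpha(t)\,x_{-\alpha}(-t^{-1})$ represents $w_\alpha$.
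\item[(d)] A subgroup containing $B$ is generated by $H$ and root subgroups. For each root $\alpha$ and each $\lambda\in\F_q^*$, some element of $H$ conjugates $x_\alpha(t)$ to $x_\alpha(\lambda^2t)$ for all $t$.
\end{itemize}

The first lemma is a weak form of the classical formula for the size of a Schubert cell, and we prove it directly from (a)--(c). With an extra factor $2$, inequality \eqref{f:cell} is \cite[Lemma 10]{Sh}.

\begin{lemma}\label{l:root}
Let $P$ be a parabolic subgroup and $g\notin P$. If $B\subseteq P$, then $|BgP|\ge q|P|$. In all cases
\begin{equation}\label{f:cell}
|gP\cap Pg|\le |P|/q \,.
\end{equation}
\end{lemma}

\begin{proof}
After conjugation we may assume $B\subseteq P$. By (a) we can write $BgP=BwP$ with $w\in W$; choose such a $w$ of least length. Then $w\ne1$, and we take $\alpha$ as in (b). Since $w^{-1}U_{-\alpha}w\subseteq B$, the group $U_{-\alpha}$ fixes the coset $wP$. If some $x_\alpha(t)$ with $t\ne0$ fixed it too, then (c) would give $w_\alpha wP=wP$, contrary to the choice of $w$. So the $q$ cosets $x_\alpha(t)wP\subseteq BgP$ are distinct. Finally, $|gP\cap Pg|=|gPg^{-1}\cap P|=|P|^2/|PgP|\le|P|/q$.
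\end{proof}

The other two lemmas serve only for Theorem \ref{t:powers}. Let $k=\overline{\F}_q$, and let $\bG\subseteq\SL_N(k)$ be the simply connected simple algebraic group with our root system. We take it split over the prime field, with $N$ depending only on the root system. Let $d=\dim\bG$, and let $D\ge2$ be the largest dimension of a proper parabolic subgroup of $\bG$. For the standard theorems on algebraic groups used below see \cite{MT}. The next statement is presumably well known.

\begin{lemma}\label{l:dim}
A proper closed subgroup $\bL$ of $\bG$ with $\dim\bL\ge D$ is parabolic.
\end{lemma}

\begin{proof}
By Chevalley's theorem, $\bL$ is the stabilizer of a line in a finite-dimensional rational $\bG$-module $V$. Let $V_0$ be the space of $\bG$-fixed vectors. The line is not contained in $V_0$, so it defines a point $x\in\mathbb P(V/V_0)$ fixed by $\bL$.

The group $\bG$ has no fixed point in $\mathbb P(V/V_0)$. Indeed, $\bG$ is perfect, so a vector $v+V_0$ spanning an invariant line is fixed. Then $g\mapsto gv-v$ is a homomorphism $\bG\to V_0$. It must be trivial, and so $v\in V_0$.

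By Borel's fixed point theorem, the closure of the orbit $\bG x$ contains a point $y$ fixed by a Borel subgroup. The stabilizer of $y$ is a proper parabolic subgroup, whence $\dim\bG y\ge d-D\ge\dim\bG x$. Orbits in the boundary of $\bG x$ have smaller dimension than $\bG x$, so $y\in\bG x$. Thus the stabilizer of $x$ is a proper parabolic subgroup. It is connected, has dimension at most $D$ and contains $\bL$, so it equals $\bL$.
\end{proof}

The last lemma is \cite[Lemma 11]{Sh}; the argument goes back to Frobenius.

\begin{lemma}\label{l:Frob}
Let $B\subseteq P$, and let $\rho$ be a non-trivial irreducible complex representation of $P$ with a non-zero $H$-fixed vector. Then $\dim\rho\ge(q-1)/2$.
\end{lemma}

\begin{proof}
Some $U_\alpha\subseteq P$ acts non-trivially, since otherwise by (d) the $H$-fixed vector would be fixed by $P$. So the restriction of $\rho$ to $U_\alpha$ contains a non-trivial character $\psi$ of $\F_q$. By (d) it contains all the characters $t\mapsto\psi(\lambda^2t)$, $\lambda\in\F_q^*$, and at least $(q-1)/2$ of these are distinct.
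\end{proof}

\section{Growth relative to parabolic subgroups}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assign to each $a\in A\setminus P$ the pair of cosets $(aP,Pa)$. There are at most $|AP|/|P|$ possibilities for the first coset and at most $|PA|/|P|$ for the second. All elements with the same pair as $a$ lie in $aP\cap Pa$, so by \eqref{f:cell} there are at most $|P|/q$ of them. Hence
\[
|A\setminus P|\le\frac{|AP|}{|P|}\cdot\frac{|PA|}{|P|}\cdot\frac{|P|}{q}\,. \qedhere
\]
\end{proof}

\begin{remark}
Equality holds in \eqref{f:main} for $P=B$ and $A=Bw_\alpha B$ with $\alpha$ simple, because then $AB=BA=A$ and $|A|=q|B|$.
\end{remark}

We now recover all parts of \cite[Theorem 12]{Sh}, with the same or better constants. Let $\sigma_1$ and $\sigma_2$ count the pairs $(a,b)\in A\times A$ with $aP=bP$ and with $Pa=Pb$, respectively.

\begin{corollary}\label{c:general}
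Let $P$ be a parabolic subgroup and $\emptyset\neq A\subseteq G$.
\begin{itemize}
\item[1)] Either $|AP||A\cap P|\ge\frac12|A|^2$ or $|AP||PA|\ge\frac12q|A||P|$.
\item[2)] $|APA|\ge\frac12|P|\min\{q,\ |A|^4/(\sigma_1\sigma_2)\}$.
\item[3)] If $B\subseteq P$ and $A\not\subseteq P$, then $|PAB|\ge q|P|$.
\end{itemize}
\end{corollary}

\begin{proof}
If $|A\cap P|\ge|A|/2$, the first alternative in 1) holds because $|AP|\ge|A|$. Otherwise \eqref{f:main} gives the second. Part 3) is Lemma \ref{l:root} applied to $a^{-1}$, where $a\in A\setminus P$.

For 2), let $A$ meet $n_1$ left cosets and $n_2$ right cosets of $P$. By the Cauchy--Schwarz inequality, $n_i\ge|A|^2/\sigma_i$. Each of the $n_1n_2$ pairs $(aP,Pb)$ gives a subset $aPb$ of $APA$ of size $|P|$. For two different pairs, the intersection of these subsets is a two-sided translate of a set $zP\cap Pz'$ with $z,z'$ not both in $P$. Such a set is empty or equals $gP\cap Pg$ with $g\notin P$. By \eqref{f:cell}, any $n=\min\{q,n_1n_2\}$ of the subsets cover at least $n|P|-\binom n2|P|/q\ge n|P|/2$ elements.
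\end{proof}

We turn to powers of $A$. We need the product theorem of \cite{BGT}, \cite{PS} in the following form, which is a weakened version of \cite[Theorem 5.1]{BCLM}.

\begin{theorem}\label{t:product}
There are $c>0$ and an integer $C\ge 1$, depending only on the rank of $\bG$, such that the following holds for every set $S$ with $1\in S\subseteq\bG(\F_q)$. Either $S$ lies in a proper closed subgroup of $\bG$ defined in $k^{N^2}$ by polynomials of degree at most $C$, or
\[
|S^3|\ge\min\{|\langle S\rangle|/C,\ |S|^{1+c}\}\,.
\]
\end{theorem}

We also use the standard consequence of B\'ezout's theorem that a set $Y\subseteq k^{N^2}$ defined by any number of polynomials of degree at most $C$ has at most $C^{N^2}q^{\dim Y}$ points with coordinates in $\F_q$.

\begin{proof}[Proof of Theorem \ref{t:powers}]
The group $G$ is a central quotient of $\bG(\F_q)$. Passing to preimages multiplies $|A|$ and $|P_*|$ by the same number, so we may assume $G=\bG(\F_q)$. Then $|G|\le q^d$. Counting the largest Bruhat cell in a standard parabolic subgroup of dimension $D$, we get $|P_*|\ge(q-1)^D\ge2^{-D}q^D$. Also $q^{\delta-1}\le|A|\le q^d$, so $\delta\le d+1$. Hence we are done whenever $1\in A^n$ for some $n\ll_r1$.

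Put $K=2^DC^{N^2}\ge4$. If $1\in A^{\le K}$, we are done. Otherwise we replace $A$ by $A^{\le K}$, which costs a factor $K$ in $n$. By \eqref{f:Kemperman} we may therefore assume that
\begin{equation}\label{f:large}
|A|\ge K|P_*|q^{-1+\delta}>C^{N^2}q^{D-1}\ge q\,.
\end{equation}

Suppose first that $A$ lies in no subgroup of the kind described in Theorem \ref{t:product}. Put $S=A\cup\{1\}$ and $\Gamma=\langle A\rangle$, and apply that theorem to $S,S^3,S^9,\dots$. Since $|S|\ge q$ and $|\Gamma|\le q^d$, we reach $|S^j|\ge|\Gamma|/C$ with $j\ll_r1$. Then $A_1=A^{\le j}$ has at least $|\Gamma|/(2C)$ elements. If $1\notin A_1^{\le2C}$, then by \eqref{f:Kemperman} this subset of $\Gamma\setminus\{1\}$ has at least $|\Gamma|$ elements, which is absurd. So $1\in A^{\le2Cj}$, as required.

Suppose now that $A$ lies in a proper closed subgroup $\bL_0$ defined by polynomials of degree at most $C$. Let $F$ be the map raising matrix entries to the $q$th power, and put $\bL=\bigcap_{i\in\Z}F^i(\bL_0)$. This subgroup contains $A$, is $F$-stable, and is again defined by polynomials of degree at most $C$. Hence $|A|\le C^{N^2}q^{\dim\bL}$, and \eqref{f:large} forces $\dim\bL\ge D$. By Lemma \ref{l:dim}, $\bL$ is parabolic. As it is $F$-stable, Lang's theorem shows that $P'=\bL\cap G$ is a proper parabolic subgroup of $G$. Thus $A\subseteq P'$ and $|P'|\le|P_*|$.

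We finish inside $P'$, in the same way as \cite{Sh}. Conjugate $A$, $P$ and $P'$ simultaneously so that $P'\supseteq B$. By (a), $P$ contains $bwBw^{-1}b^{-1}$ for some $b\in B$ and $w\in W$. After a further conjugation by $b^{-1}$ we also have $P\supseteq H$. By Lemma \ref{l:Frob}, Lemma \ref{l:mix} applies to $H\subseteq P'$ with $d_0=q/4$, and \eqref{f:large} gives
\[
\theta^2\le\frac{4|P_*|}{q|A|}\le q^{-\delta}.
\]
For $n>2d/\delta$ we get $\theta^n<q^{-d}\le|H|/|P'|$. So $A^n$ meets $H$, and hence meets $P$.
\end{proof}

\section{The modular form of Zaremba's conjecture}

In this section $q$ denotes a denominator. Put
\[
g_b=\begin{pmatrix}0&1\\1&b\end{pmatrix},\qquad
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
e=\begin{pmatrix}0\\1\end{pmatrix}.
\]
If $g_{b_1}\cdots g_{b_s}e=(u,v)^{\top}$ with $s\ge 0$ and all $b_j\ge1$, then $0\le u\le v$ and $u/v=[0;b_1,\dots,b_s]$ in lowest terms. Let $\mathcal F_M(Q)$ be the set of such vectors with all $b_j\le M$ and $v<Q$.

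The only deep input is the well-known combinatorial form of Selberg's theorem \cite{Sel}; see \cite[Chapter 4]{Lub}.

\begin{theorem}\label{t:Selberg}
There is an absolute constant $\kappa\in(0,1]$ such that for every $m\ge2$ and every set $X$ containing at most half of the elements of $\SL_2(\Z/m\Z)$,
\begin{equation}\label{f:Selberg}
\max\{|RX\setminus X|,\ |LX\setminus X|\}\ge\kappa|X|\,.
\end{equation}
\end{theorem}

Let $\Omega$ be the projective line over $\Z/m\Z$, that is, the set of pairs $(u,v)$ modulo $m$ with $\gcd(u,v,m)=1$, up to multiplication by units. The group $\mathrm{GL}_2(\Z)$ acts on $\Omega$, and
\[
|\Omega|=m\prod_{p\mid m}\Bigl(1+\frac1p\Bigr)\le m\sum_{i\le m}\frac1i\ll m\log m\,.
\]
The action of $\SL_2(\Z/m\Z)$ is transitive. Taking preimages under $g\mapsto ge$, we see that \eqref{f:Selberg} also holds for $X\subseteq\Omega$ with $|X|\le|\Omega|/2$.

The next lemma is a crude form of Hensley's count \cite{Hen}, and it has a direct proof.

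\begin{lemma}\label{l:count}
For $M\ge2$ and $Q>1$ one has $|\mathcal F_M(Q)|\gg M^{-1}Q^{2-6/M}$.
\end{lemma}

\begin{proof}
Let $p_j/q_j$ be the convergents of an irrational $x=[0;b_1,b_2,\dots]$, with $q_0=1$ and $q_{-1}=0$. Given $b_1,\dots,b_j$, we have $x=(p_j+tp_{j-1})/(q_j+tq_{j-1})$ with $0<t<1$, and $b_{j+1}>M$ exactly when $t<1/(M+1)$. Such $x$ occupy the proportion
\[
\frac{q_j+q_{j-1}}{(M+1)q_j+q_{j-1}}\le\frac2{M+2}
\]
of the interval determined by $b_1,\dots,b_j$. Put $n=2\lceil\log Q\rceil$. The set $E$ of irrationals with $b_1,\dots,b_n\le M$ therefore has measure at least $(1+2/M)^{-n}\ge\exp(-2n/M)\gg Q^{-6/M}$.

Let $x\in E$. Since $q_{j+2}\ge2q_j$, we have $q_n\ge Q$, so $q_j<Q\le q_{j+1}$ for some $j<n$. Then $(p_j,q_j)\in\mathcal F_M(Q)$, and from $q_{j+1}\le(M+1)q_j$ we get
\[
|x-p_j/q_j|<\frac1{q_jq_{j+1}}\le\frac{M+1}{Q^2}\,.
\]
Thus $E$ is covered by $|\mathcal F_M(Q)|$ intervals of length $2(M+1)/Q^2$.
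\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Z}]
Let $M\ge2$, and let $X_j$ be the image of $\mathcal F_M(3^j\sqrt m)$ in $\Omega$. We show that $X_0$ is already large and that $X_j$ grows exponentially until it fills more than half of $\Omega$.

The first step uses the same observation as \cite[Lemma 19]{Sh}. If $(u,v),(u',v')\in\mathcal F_M(\sqrt m)$ have the same image, then $m$ divides $uv'-u'v$. This number is less than $m$ in absolute value, so it vanishes and the two vectors coincide. By Lemma \ref{l:count},
\[
|X_0|\gg M^{-1}m^{1-3/M}.
\]

For $b\le2$, the matrix $g_b$ sends $(u,v)$ to $(v,u+bv)$, and $u+bv\le3v$. Hence
\[
X_{j+1}\supseteq X_j\cup g_1X_j\cup g_2X_j\,.
\]
The function $\partial(g)=|gX_j\setminus X_j|$ satisfies $\partial(g^{-1})=\partial(g)$ and $\partial(gh)\le\partial(g)+\partial(h)$. Moreover,
\[
R=g_1^{-1}g_2\,,\qquad L=g_2g_1^{-1}.
\]
So if $|X_j|\le|\Omega|/2$, then \eqref{f:Selberg} gives $\partial(g_1)+\partial(g_2)\ge\kappa|X_j|$, and therefore $|X_{j+1}|\ge(1+\kappa/2)|X_j|$. Consequently there is a first index $j$ with $|X_j|>|\Omega|/2$, and for it
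\begin{equation}\label{f:steps}
(1+\kappa/2)^j\le|\Omega|/|X_0|\ll Mm^{3/M}\log m\,.
\end{equation}

By the pigeonhole principle, $X_j$ meets its image under the bijection $(u:v)\mapsto(-v:u)$ of $\Omega$. This gives two vectors
\[
(u,v)^{\top}=g_{b_1}\cdots g_{b_s}e\,,\qquad (u',v')^{\top}=g_{c_1}\cdots g_{c_t}e
\]
in $\mathcal F_M(3^j\sqrt m)$ such that $q=uu'+vv'$ is divisible by $m$. The matrices $g_b$ are symmetric, so
\[
q=e^{\top}g_{b_s}\cdots g_{b_1}\,g_{c_1}\cdots g_{c_t}\,e\,.
\]
In other words, $q$ is the denominator of the reduced fraction
\[
a/q=[0;b_s,\dots,b_1,c_1,\dots,c_t]\,.
\]
Since $q\ge m\ge2$, we have $0<a<q$. If the last partial quotient is $1$, we merge it with the previous one. In either case all partial quotients are at most $\zk=M+1$.

It remains to bound $q$. Put $C_0=\log9/\log(1+\kappa/2)$. By \eqref{f:steps},
\[
q<2\cdot9^jm\ll m\,(Mm^{3/M}\log m)^{C_0}.
\]
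The choice $M=\lceil6C_0/\epsilon\rceil$ gives $q\ll_\epsilon m^{1+\epsilon}$.
\end{proof}

\begin{remark}
At the cost of a larger $\zk(\epsilon)$ one even gets $q\le m^{1+\epsilon}$. Apply the theorem with $\epsilon/2$ for large $m$, and take $a/q=1/m$ for the finitely many remaining moduli.
\end{remark}

\end{document}
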